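\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,cite,algorithm}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\bUps}{\mathbf{\Upsilon}}
\newcommand{\VE}{\mathrm{VE}}

\begin{document}

\title{Convergence of Distributed GNEP Optimization in Small Cell
Networks: A Short Descent Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum rate of a two-tier small cell network can be optimized under
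global quality of service (QoS) constraints by solving a sequence of
generalized Nash equilibrium problems (GNEPs). The main theorem of Wang,
Guan, Huang, Schober, and You states that their two-loop proximal GNEP
algorithm converges to a stationary point of this nonconvex problem.
This paper gives a short proof. We show that every step of either loop
decreases one and the same function. Stationarity of all limit points,
which is as far as the original argument goes, then follows by calculus
alone. Convergence of the whole sequence follows from one summation
lemma, derived from the classical \L ojasiewicz gradient inequality.
Two restrictions on the algorithm parameters turn out to be unnecessary,
and warm-started inner loops may be stopped early. We also correct an
exponent in a curvature bound of the original paper. The correction is
not needed for warm starts, while an example shows that the theorem can
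fail without it if the inner loops restart from a fixed power profile.
\end{abstract}

\section{Introduction}

Small cell base stations (SBSs) that reuse the spectrum of a macrocell
base station (MBS) interfere with the macrocell users and with each
other. A natural design goal is to maximize the sum rate of all base
stations (BSs) while guaranteeing the quality of service (QoS) of the
macrocell users. This network utility maximization (NUM) problem is
NP-hard \cite{LuoZhang}, and backhaul capacity is scarce. One therefore
looks for distributed algorithms that reach a stationary point.

Wang \emph{et al.} \cite{Wang} built such an algorithm from generalized
Nash equilibrium problems (GNEPs). Its inner loop repeatedly solves a
game with interference prices and a proximal penalty, and its outer loop
moves the center of the penalty. Their main result \cite[Th.~5]{Wang}
asserts convergence to a stationary point, however strong the
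interference is. The proof combines a contraction estimate for the inner
loop, based on P-matrices and spectral radii, with an explicit Lipschitz
constant of the gradient and two estimates for the proximal map. Its
last step is delegated to another paper. The argument ends with a
vanishing residual, which identifies the limit points but does not show
that there is only one. Moreover, the contraction estimate splits a
variational inequality (VI) into one inequality per BS, a step that is
not justified when the QoS constraints couple the BSs.

We know of no other proof for this algorithm, but related methods are
well understood. Interference pricing was analyzed as partial
linearization of the sum rate in \cite{Shi} for sequential updates and
in \cite{Scutari} for parallel ones. There, each step solves
optimization problems rather than a game. With exact inner loops, the
outer loop of \cite{Wang} is a damped proximal point method, and hence a
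gradient method for the Moreau envelope \cite{Davis}. Whole-sequence
convergence of gradient and proximal methods follows from
\L ojasiewicz-type inequalities \cite{Absil,Attouch,Khanh}, also for
vanishing step sizes \cite{Frankel}. A proof assembled from these
results would need the smoothness of the envelope, its
Kurdyka--\L ojasiewicz property, an abstract convergence theorem, and a
separate analysis of the inner loop.

In this paper, we treat both loops by one direct argument. Our
contributions are the following:
\begin{itemize}
\item We show by a single integration that each equilibrium step
decreases the proximal objective, although the game need not have a
potential. This replaces the contraction analysis.
\item We recover the conclusion of the argument in \cite{Wang} in a few
lines of calculus.
\item We prove the theorem in its stated form, i.e., convergence of the
whole sequence. The diagonal dominance requirement and the small step
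size requirement of \cite{Wang} are dropped, and warm-started inner
loops may have any precision.
\item We correct the diagonal of a matrix in \cite{Wang} and show by an
example that the error matters.
\end{itemize}

Several ingredients are borrowed. The proximal objective with an
averaged center is part of the potential function of Zhang and Luo
\cite{ZhangLuo}. The telescoping in Lemma~\ref{lem:sum} is the argument
of \L ojasiewicz \cite{Loj}, used for iterative methods in
\cite{Absil,Attouch}. Adding a squared step length to the objective is
familiar from \cite{Ochs}, and a related use of the gradient inequality
at a proximal point appears in \cite{Yang}. Beyond calculus, our proof
relies on two classical facts, both stated below: the solvability of a
VI on a compact convex set and the gradient inequality for analytic
functions.

Section~\ref{sec:ps} recalls the model and the algorithm.
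Section~\ref{sec:de} establishes the descent property, from which
Section~\ref{sec:cv} derives convergence. Section~\ref{sec:cd}
concludes, and the Appendix contains all proofs.

\textit{Notation:} Vectors and matrices are set in boldface, and $\Id$
is the identity. We write $\|\cdot\|$ for the Euclidean norm,
$\|\cdot\|_2$ for the induced matrix norm, and $\lambda_{\min}$ for the
least eigenvalue of a symmetric matrix. $\mathbf{A}\succ\mathbf{0}$
means that $\x^T\mathbf{A}\x>0$ for all $\x\neq\mathbf{0}$. The symbol
$\nabla$ stands for a gradient or a Jacobian.

\section{Problem Statement}\label{sec:ps}

\subsection{System Model}

We use the model of \cite{Wang}. The MBS (BS $0$) and $M$ SBSs share $N$
channels. On channel $n$, BS $i$ transmits with power $p_i(n)$, its gain
to the user of BS $l$ is $h_{il}(n)\ge0$, and that user has noise power
$\sigma_l(n)>0$. Let $\p_i\triangleq(p_i(n))_{n=1}^N$,
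$\p\triangleq(\p_i)_{i=0}^M$, and
\begin{align*}
J_{l,n}(\p)&\triangleq\sigma_l(n)+\sum_{j\ne l}h_{jl}(n)p_j(n),\\
I_{l,n}(\p)&\triangleq J_{l,n}(\p)+h_{ll}(n)p_l(n).
\end{align*}
The rate of BS $l$ is $R_l\triangleq\sum_nR_{l,n}$, where
$R_{l,n}\triangleq\log(I_{l,n}/J_{l,n})$. The feasible set $\cS$,
assumed nonempty, consists of all $\p$ such that, for all $i$ and $n$,
\[
0\le p_i(n)\le p_{i,n}^{\mathrm{peak}},\quad
\sum_np_i(n)\le p_i^{\mathrm{sum}},\quad R_{0,n}(\p)\ge\gamma_n.
\]
The QoS constraints read $I_{0,n}\ge e^{\gamma_n}J_{0,n}$ and are
linear. Hence, $\cS$ is a compact convex polytope.

\subsection{Problem Formulation}

The NUM problem is
\[
\cP:\quad\underset{\p\in\cS}{\mathrm{minimize}}\;\;
F(\p)\triangleq-\sum_{i=0}^MR_i(\p).
\]
Note that $F$ is real analytic on a neighborhood of $\cS$. We call
$\z\in\cS$ \emph{$\delta$-stationary} for a smooth function $G$ if
\[
(\x-\z)^T\nabla G(\z)\ge-\delta\|\x-\z\|,\quad\forall\x\in\cS,
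\]
and \emph{stationary} if this holds with $\delta=0$. By continuity, a
limit of $\delta_k$-stationary points with $\delta_k\to0$ is stationary.
The stationary points of $\cP$ are those of $F$.

Split $\nabla F=\f+\bb$ with $\f_i\triangleq-\nabla_{\p_i}R_i$ and
$\bb_i\triangleq-\sum_{l\ne i}\nabla_{\p_i}R_l$. Given a profile
$\p\in\cS$ and a center $\q$, consider the GNEP in which BS $i$ chooses
$\z_i$ to maximize
$R_i(\z)-\z_i^T\bb_i(\p)-\frac\tau2\|\z_i-\q_i\|^2$ subject to
$\z\in\cS$. Its variational equilibrium (VE) $\z=\VE(\p,\q)\in\cS$ is
defined by the VI
\begin{equation}
(\x-\z)^T\big(\f(\z)+\bb(\p)+\tau(\z-\q)\big)\ge0,\quad
\forall\x\in\cS.\label{eq:vi}
\end{equation}

Algorithm~\ref{alg} restates \cite[Algorithm~5]{Wang} without the outer
stopping test, so that $\{\q^v\}$ is an infinite sequence. As in the
analysis of \cite{Wang}, each VE is taken to be computed exactly. That
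analysis also runs each inner loop to its limit, which we denote by
$\epsilon=0$. The original listing resets the counter $u$ without saying
whether $\p^0$ is overwritten by the latest iterate. We treat both
readings.

\begin{algorithm}[t]
\caption{Proximal GNEP Algorithm of \cite{Wang}}\label{alg}
1: Choose any $\q^0$ and a precision $\epsilon\ge0$, and let $v=0$;

2: Starting from some $\p^0\in\cS$, iterate
$\p^{u+1}=\VE(\p^u,\q^v)$;

3: Let $\z^v$ be the first $\p^{u+1}$ with
$\|\p^{u+1}-\p^u\|\le\epsilon$ if $\epsilon>0$, and
$\z^v=\lim_u\p^u$ if $\epsilon=0$;

4: Let $\q^{v+1}=(1-\kappa_v)\q^v+\kappa_v\z^v$;

5: Increase $v$ by one and return to step 2.
\end{algorithm}

\section{Descent Property of the GNEP}\label{sec:de}

In this section, we show that both updates in Algorithm~\ref{alg}
decrease the function
\[
H(\p,\q)\triangleq F(\p)+\frac\tau2\|\p-\q\|^2.
\]
For the outer update this is immediate. Since
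$\z^v-\q^{v+1}=(1-\kappa_v)(\z^v-\q^v)$, every $\kappa_v\in(0,1]$ gives
\begin{equation}
H(\z^v,\q^{v+1})\le F(\z^v)+(1-\kappa_v)\frac\tau2\|\z^v-\q^v\|^2.
\label{eq:out}
\end{equation}

For the inner update, $\tau$ has to be large enough. The threshold in
\cite{Wang} involves two matrices. Let $\p^{\max}$ have entries
$p_l^{\max}(n)\triangleq
\min\{p_l^{\mathrm{sum}},p_{l,n}^{\mathrm{peak}}\}$, and let
$T_{l,n}\triangleq I_{l,n}(\p^{\max})+J_{l,n}(\p^{\max})$. With the
channel index suppressed and $j\ne i$, the matrices are given by
\begin{align}
[\bPsi]_{ii}&\triangleq\min_n\frac{h_{ii}^2}{I_i^2(\p^{\max})},\qquad
[\bPsi]_{ij}\triangleq-\max_n\frac{h_{ii}h_{ji}}{\sigma_i^2},\nonumber\\
[\bUps]_{ij}&\triangleq\max_n\frac{h_{ij}h_{jj}}{\sigma_j^2}
+\max_n\sum_{l\ne i,j}h_{il}h_{jl}\frac{T_l^2}{\sigma_l^4},\nonumber\\
[\bUps]_{ii}&\triangleq\max_n\sum_{l\ne i}
h_{il}^2h_{ll}p_l^{\max}\frac{T_l^2}{\sigma_l^4}.\label{eq:ups}
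\end{align}
By inspection, $\bPsi-\bUps$ is symmetric. Our standing assumptions on
the parameters are
\begin{equation}
\begin{gathered}
\tau>0,\qquad m\triangleq\tau+\lambda_{\min}(\bPsi-\bUps)>0,\\
\kappa_v\in(0,1],\qquad\textstyle\sum_v\kappa_v=\infty.
\end{gathered}\label{eq:par}
\end{equation}

One point needs care. The proof in \cite{Wang} rests on the bound
\begin{equation}
\|\nabla_{\p_i}\bb_i(\p)\|_2\le[\bUps]_{ii},\quad
\forall\p\in\cS,\ \forall i,\label{eq:diag}
\end{equation}
which is asserted in \cite[App.~F]{Wang}. It is true if all
$T_{l,n}\ge1$, e.g., if the noise powers are normalized to one. It is
\emph{always} true once $T_l^2$ in (\ref{eq:ups}) is corrected to $T_l$
(see Appendix~\ref{ap:cur}). Except in Proposition~\ref{pro:ex}, $\bUps$
may be either the printed or the corrected matrix, and we say explicitly
when (\ref{eq:diag}) is used.

\begin{lem}\label{lem:cur}
Let $\p\in\cS$, $\dd=(\dd_i)_{i=0}^M$, and
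$\s\triangleq(\|\dd_i\|)_{i=0}^M$. Then,
\[
\dd^T\nabla\f(\p)\dd\ge\s^T\bPsi\s,\qquad
\dd^T\nabla\bb(\p)\dd\le\s^T\bUps\s.
\]
If (\ref{eq:diag}) holds, then $H(\cdot,\q)$ is strongly convex on $\cS$
with modulus $m$.
\end{lem}
\begin{proof}
Given in Appendix~\ref{ap:cur}.
\end{proof}

A VI with a continuous map on a nonempty compact convex set has a
solution \cite[Cor.~2.2.5]{FP}, so the VE exists. Since $\bUps$ and $\s$
have nonnegative entries,
$\s^T(\tau\Id+\bPsi)\s\ge m\|\s\|^2=m\|\dd\|^2$. By
Lemma~\ref{lem:cur}, the map in (\ref{eq:vi}) is thus strongly monotone
in $\z$. The VE is therefore unique and does not depend on the method
used to compute it.\footnote{The distributed VE solvers of \cite{Wang}
are run under the condition $\tau\Id+\bPsi\succ\mathbf{0}$. It follows
from the same inequality, because the off-diagonal entries of $\bPsi$
are nonpositive.} The next result is the key to our proof.

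\begin{prop}\label{pro:des}
Let $\p\in\cS$ and $\z=\VE(\p,\q)$. Then,
\begin{equation}
H(\z,\q)+\frac m2\|\z-\p\|^2\le H(\p,\q).\label{eq:des}
\end{equation}
Moreover, $\z$ is $L\|\z-\p\|$-stationary for $H(\cdot,\q)$ and
$(L\|\z-\p\|+\tau\|\z-\q\|)$-stationary for $F$, where $L$ is any
Lipschitz constant of the smooth map $\bb$ on $\cS$.
\end{prop}
\begin{proof}
Given in Appendix~\ref{ap:des}.
\end{proof}

Intuitively, (\ref{eq:vi}) evaluates one part of the gradient of $H$ at
the end of the segment from $\p$ to $\z$, and the other part at its
start. Averaging over the segment instead gains at least
$\frac12\s^T(\tau\Id+\bPsi)\s$ on the first part and loses at most
$\frac12\s^T\bUps\s$ on the second. The condition $m>0$ ensures that the
gain exceeds the loss. The value of $L$ will never be needed.

\section{Convergence to a Stationary Point}\label{sec:cv}

\subsection{Limit Points}

In this subsection, we show that (\ref{eq:out}) and (\ref{eq:des})
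already give, by elementary means, the conclusion reached in
\cite[Apps.~G--J]{Wang}. This result is included for comparison and is
not used in the proof of Theorem~\ref{thm}.

\begin{prop}\label{pro:lim}
Assume (\ref{eq:par}), (\ref{eq:diag}), and $\epsilon=0$. Then, each
inner loop converges to the minimizer $\z^v$ of $H(\cdot,\q^v)$ on
$\cS$, $\|\z^v-\q^v\|\to0$, and every limit point of $\{\q^v\}$ is a
stationary point of $\cP$.
\end{prop}
\begin{proof}
Given in Appendix~\ref{ap:lim}.
\end{proof}

\subsection{The Whole Sequence}

Descent bounds a sum of squared residuals, whereas convergence calls for
a sum of first powers. The following lemma passes from one to the other.

\begin{lem}\label{lem:sum}
Let $G$ be real analytic near $\cS$, and let $C>0$, $r_k\ge0$, and
$\kappa_k>0$. Suppose that, for all $k$, the point $\x^k\in\cS$ is
$Cr_k$-stationary for $G$ and
\begin{equation}
G(\x^{k+1})+r_{k+1}^2\le G(\x^k)+(1-\kappa_k)r_k^2.\label{eq:rec}
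\end{equation}
Then, $\sum_k\kappa_kr_k<\infty$.
\end{lem}
\begin{proof}
Given in Appendix~\ref{ap:sum}.
\end{proof}

Applying Lemma~\ref{lem:sum} once to each loop yields the main result.

\begin{thm}\label{thm}
Assume (\ref{eq:par}) and one of the following:
\begin{itemize}
\item[(a)] the inner loops start at arbitrary points of $\cS$,
$\epsilon=0$, and (\ref{eq:diag}) holds, as it always does for the
corrected $\bUps$;
\item[(b)] each inner loop after the first starts at the output of the
previous one, and $\epsilon\ge0$ is arbitrary.
\end{itemize}
Then, Algorithm~\ref{alg} is well defined,
$\sum_v\|\q^{v+1}-\q^v\|<\infty$, and $\{\q^v\}$ converges to a
stationary point of $\cP$.
\end{thm}
\begin{proof}
Given in Appendix~\ref{ap:thm}.
\end{proof}

Case (a) is the setting analyzed in \cite{Wang}. With
$\lambda\triangleq\lambda_{\min}(\bPsi-\bUps)$, the hypotheses of
\cite[Th.~5]{Wang} are $\kappa_v\in(0,1]$, $\sum_v\kappa_v=\infty$, and
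\begin{equation}
\tau\ge\max\{|\lambda|,\tau_{\bPsi}\},\quad
\kappa_v<\min\Big\{\frac{2m}{L_{\mathrm{lip}}},\frac m{\tau+m}\Big\}.
\label{eq:old}
\end{equation}
Here, $\tau_{\bPsi}$ is a diagonal dominance threshold, no larger than
the greatest off-diagonal absolute row or column sum of $\bPsi$, and
$L_{\mathrm{lip}}>0$ is an explicit constant. These hypotheses force
$m>0$ and $\tau\ge m/2>0$. Hence, they imply (\ref{eq:par}), and
neither $\tau_{\bPsi}$ nor the bound on $\kappa_v$ in (\ref{eq:old}) is
needed. In particular, the full step $\kappa_v=1$ is allowed.

Case (b) shows that, with warm starts, the theorem holds for the printed
$\bUps$ in any units, even though the proximal subproblems may then be
nonconvex. The remaining reading combines restarts from a fixed profile
with a matrix that violates (\ref{eq:diag}). Under that reading the
statement is false.

\begin{prop}\label{pro:ex}
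There are a network, parameters satisfying all hypotheses of
\cite[Th.~5]{Wang} with the printed diagonal (\ref{eq:ups}), and a point
$\p^0\in\cS$ such that, if every inner loop starts at $\p^0$, then
$\{\q^v\}$ does not converge to a stationary point of $\cP$.
\end{prop}
\begin{proof}
Given in Appendix~\ref{ap:ex}.
\end{proof}

\section{Conclusions and Extensions}\label{sec:cd}

The proximal GNEP algorithm of \cite{Wang} is an alternating descent
method for $H(\p,\q)$: the game improves $\p$, and the averaging
improves $\q$. This observation gives convergence of the whole sequence
without a contraction estimate, a sensitivity analysis of the proximal
map, or nonsmooth calculus.

The argument extends in two directions. 1) No proximal term:
Proposition~\ref{pro:des} and the first step of Appendix~\ref{ap:thm}
use $m>0$ but not $\tau>0$. Taking $\tau=0$ shows that the plain GNEP
iteration \cite[Algorithm~4]{Wang} converges to a stationary point of
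$\cP$ whenever $\bPsi-\bUps\succ\mathbf{0}$. 2) Other networks: the
model enters only through Lemma~\ref{lem:cur}, the analyticity of $F$,
and the fact that $\cS$ is a polytope. Per-channel rate guarantees for
the users of further BSs are linear constraints, so they are covered
without change.

\appendix

\subsection{The \L ojasiewicz Inequality}\label{ap:loj}

The classical gradient inequality \cite{Loj} (see also \cite{Absil})
reads as follows. If $g$ is real analytic near a point $\mathbf{a}$ of a
Euclidean space, then there are $\theta\in[\frac12,1)$ and $K>0$ such
that $|g(\x)-g(\mathbf{a})|^\theta\le K\|\nabla g(\x)\|$ on an open
neighborhood of $\mathbf{a}$.

We need a version for the polytope $\cS$. Much more general versions are
known \cite{BDL}, but this one can be derived directly. Let $G$ be real
analytic near $\cS$ and let $c\in\mathbb{R}$. We claim that there are
$\theta\in[\frac12,1)$, $K>0$, and $\eta\in(0,1]$ such that
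\begin{equation}
|G(\x)-c|^\theta\le K\delta\label{eq:loj}
\end{equation}
whenever $\x\in\cS$ is $\delta$-stationary for $G$ and $|G(\x)-c|<\eta$.

For a face $\cT$ of $\cS$, including $\cS$ itself, let $G_{\cT}$ be the
restriction of $G$ to the affine hull of $\cT$. Cover the compact set
$\{\x\in\cT:G(\x)=c\}$ by finitely many of the above neighborhoods for
$G_{\cT}$. On the rest of $\cT$, which is compact, $|G-c|$ is bounded
away from zero. There are finitely many faces. Taking the largest
$\theta$ and $K$ and a small enough $\eta\le1$, we obtain
$|G(\x)-c|^\theta\le K\|\nabla G_{\cT}(\x)\|$ for every $\cT$ and every
$\x\in\cT$ with $|G(\x)-c|<\eta$. Finally, a $\delta$-stationary point
$\x$ lies in the relative interior of some face $\cT$. The direction
$-\nabla G_{\cT}(\x)$ is then feasible, so
$\|\nabla G_{\cT}(\x)\|\le\delta$. This proves (\ref{eq:loj}).

\subsection{Proof of Lemma \ref{lem:cur}}\label{ap:cur}

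The rates are sums over the channels, so the blocks $\nabla_{\p_j}\f_i$
and $\nabla_{\p_j}\bb_i$ are diagonal matrices. On a fixed channel,
$f_i=-h_{ii}/I_i$ and $b_i=\sum_{l\ne i}h_{il}(J_l^{-1}-I_l^{-1})$. With
$D_l\triangleq J_l^{-2}-I_l^{-2}$, differentiation gives
\begin{gather*}
\frac{\partial f_i}{\partial p_j}=\frac{h_{ii}h_{ji}}{I_i^2}
\quad(\text{all }j),\qquad
\frac{\partial b_i}{\partial p_i}=-\sum_{l\ne i}h_{il}^2D_l,\\
\frac{\partial b_i}{\partial p_j}=\frac{h_{ij}h_{jj}}{I_j^2}
-\sum_{l\ne i,j}h_{il}h_{jl}D_l\quad(j\ne i).
\end{gather*}
On $\cS$, we have $\sigma_l\le J_l\le I_l\le I_l(\p^{\max})$ and
\begin{equation}
0\le D_l=\frac{h_{ll}p_l(I_l+J_l)}{I_l^2J_l^2}
\le h_{ll}p_l^{\max}\frac{T_l}{\sigma_l^4}
\le\frac{T_l^2}{\sigma_l^4}.\label{eq:D}
\end{equation}
Thus, $\partial f_i/\partial p_i\ge[\bPsi]_{ii}$ and
$\partial b_i/\partial p_i\le0\le[\bUps]_{ii}$. For $j\ne i$, we have
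$|\partial f_i/\partial p_j|\le-[\bPsi]_{ij}$ and
$|\partial b_i/\partial p_j|\le[\bUps]_{ij}$. Applying the
Cauchy--Schwarz inequality to each block gives the two stated
inequalities. The middle bound in (\ref{eq:D}) also proves
(\ref{eq:diag}) for the corrected diagonal, and for the printed one if
all $T_{l,n}\ge1$.

Under (\ref{eq:diag}), the same estimate gives
$\dd^T\nabla\bb(\p)\dd\ge-\s^T\bUps\s$. Hence,
$\dd^T\nabla_{\p}^2H\,\dd\ge\s^T(\tau\Id+\bPsi-\bUps)\s\ge m\|\dd\|^2$.

\subsection{Proof of Proposition \ref{pro:des}}\label{ap:des}

Let $\dd\triangleq\z-\p$ and $\s\triangleq(\|\dd_i\|)_{i=0}^M$. For
$t\in[0,1]$, let $\x(t)\triangleq\p+t\dd\in\cS$ and
\[
\phi(t)\triangleq\dd^T\big(\f(\x(t))+\tau(\x(t)-\q)\big),\quad
\beta(t)\triangleq\dd^T\bb(\x(t)).
\]
Taking $\x=\p$ in (\ref{eq:vi}) gives $\phi(1)+\beta(0)\le0$. By
Lemma~\ref{lem:cur}, $\phi'\ge\s^T(\tau\Id+\bPsi)\s$ and
$\beta'\le\s^T\bUps\s$. Therefore,
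\[
\phi(t)+\beta(t)\le-(1-t)\,\s^T(\tau\Id+\bPsi)\s+t\,\s^T\bUps\s.
\]
The left side is the derivative of $H(\x(t),\q)$. Integrating over
$[0,1]$, we obtain
\[
H(\z,\q)-H(\p,\q)\le-\tfrac12\s^T(\tau\Id+\bPsi-\bUps)\s
\le-\tfrac m2\|\dd\|^2.
\]
The stationarity claims follow from (\ref{eq:vi}). Indeed, the map in
(\ref{eq:vi}) differs from $\nabla_{\p}H(\z,\q)$ by $\bb(\p)-\bb(\z)$,
and from $\nabla F(\z)$ by $\bb(\p)-\bb(\z)+\tau(\z-\q)$.

\subsection{Proof of Proposition \ref{pro:lim}}\label{ap:lim}

Summing (\ref{eq:des}) over an inner loop gives
$\|\p^{u+1}-\p^u\|\to0$. By Proposition~\ref{pro:des}, every limit point
of $\{\p^u\}$ is then stationary for the strongly convex function
$H(\cdot,\q^v)$. As $\cS$ is compact, $\p^u$ converges to the unique
minimizer $\z^v$.

Let $a_v\triangleq\|\z^v-\q^v\|$. Minimality and (\ref{eq:out}) give
\[
H(\z^{v+1},\q^{v+1})\le H(\z^v,\q^{v+1})
\le H(\z^v,\q^v)-\tfrac\tau2\kappa_va_v^2,
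\]
so $\sum_v\kappa_va_v^2<\infty$. Adding the optimality conditions of
$\z^v$ and $\z^{v+1}$ and using strong convexity, we get
\[
m\|\z^{v+1}-\z^v\|^2\le\tau(\z^{v+1}-\z^v)^T(\q^{v+1}-\q^v).
\]
Thus, $a_{v+1}\le\|\z^{v+1}-\z^v\|+a_v\le(1+\tau\kappa_v/m)a_v$, and
$a_{v+1}^2-a_v^2$ is at most a constant times $\kappa_va_v^2$. A
nonnegative sequence with summable upward jumps converges. The limit of
$a_v^2$ must be zero, because $\sum_v\kappa_v=\infty$. Since $\z^v$ is
$\tau a_v$-stationary for $F$, every limit point of $\{\q^v\}$ is
stationary.

\subsection{Proof of Lemma \ref{lem:sum}}\label{ap:sum}

By (\ref{eq:rec}), $G(\x^k)+r_k^2$ decreases to a finite limit $c$, and
$e_k\triangleq G(\x^k)+r_k^2-c\ge0$ satisfies
$e_k-e_{k+1}\ge\kappa_kr_k^2$. If some $e_k$ is zero, then all later
$r_k$ vanish and we are done. Otherwise, take $\theta,K,\eta$ from
(\ref{eq:loj}), and let $k$ be so large that $e_k<\eta$. We claim that
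\[
e_k^\theta\le(KC+1)r_k.
\]
If $r_k^2\ge e_k$, then $e_k^\theta\le e_k^{1/2}\le r_k$. If
$r_k^2<e_k$, then $r_k<1$ and $0<G(\x^k)-c<\eta$, so that
$e_k^\theta\le(G(\x^k)-c)^\theta+r_k^{2\theta}\le KCr_k+r_k$. The claim
and the concavity of $t^{1-\theta}$ give
\[
e_k^{1-\theta}-e_{k+1}^{1-\theta}
\ge(1-\theta)\frac{\kappa_kr_k^2}{e_k^\theta}
\ge\frac{1-\theta}{KC+1}\,\kappa_kr_k.
\]
The left side telescopes, which proves the lemma.

\subsection{Proof of Theorem \ref{thm}}\label{ap:thm}

\emph{Inner loop.} Fix $v$. By Proposition~\ref{pro:des},
Lemma~\ref{lem:sum} applies with $G=H(\cdot,\q^v)$, $\x^u=\p^{u+1}$,
$r_u^2=\frac m2\|\p^{u+1}-\p^u\|^2$, and all weights equal to one.
Hence, $\sum_u\|\p^{u+1}-\p^u\|<\infty$. If $\epsilon>0$, the loop
stops, and we let $\y^v$ be the iterate preceding $\z^v$. If
$\epsilon=0$, the loop converges, and we let $\y^v=\z^v$ and pass to the
limit in (\ref{eq:vi}). In both cases, $\z^v=\VE(\y^v,\q^v)$. Moreover,
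\begin{equation}
H(\y^{v+1},\q^{v+1})\le H(\z^v,\q^{v+1}).\label{eq:link}
\end{equation}
Indeed, in case (a), $\y^{v+1}$ is stationary for the convex function
$H(\cdot,\q^{v+1})$ and thus minimizes it on $\cS$. In case (b), loop
$v+1$ starts at $\z^v$ and never increases this function.

\emph{Outer loop.} Define $r_v\ge0$ by
\[
r_v^2\triangleq\frac\tau2\|\z^v-\q^v\|^2+\frac m2\|\z^v-\y^v\|^2.
\]
By Proposition~\ref{pro:des}, $\z^v$ is $Cr_v$-stationary for $F$ with
$C=L\sqrt{2/m}+\sqrt{2\tau}$. Using (\ref{eq:des}), (\ref{eq:link}), and
(\ref{eq:out}) in turn, we have
\begin{align*}
F(\z^{v+1})+r_{v+1}^2&\le H(\y^{v+1},\q^{v+1})\le H(\z^v,\q^{v+1})\\
&\le F(\z^v)+(1-\kappa_v)r_v^2.
\end{align*}
Lemma~\ref{lem:sum} with $G=F$ now gives $\sum_v\kappa_vr_v<\infty$.
Since $\|\q^{v+1}-\q^v\|\le\sqrt{2/\tau}\,\kappa_vr_v$, the sequence
$\{\q^v\}$ has finite length and converges to some $\q^\star$. Since
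$\sum_v\kappa_v=\infty$, we have $r_v\to0$ along a subsequence. Along
it, the $Cr_v$-stationary points $\z^v\in\cS$ tend to $\q^\star$.
Therefore, $\q^\star$ is a stationary point of $\cP$.

\subsection{Proof of Proposition \ref{pro:ex}}\label{ap:ex}

Take $M=1$, $N=2$, $\alpha=10^{-2}$, and all noise powers equal to
$\sigma=10^{-9}$. The nonzero gains are $h_{00}(1)=\alpha^2\sigma$,
$h_{10}(1)=\sigma/\alpha$, $h_{11}(1)=\alpha\sigma$, and
$h_{00}(2)=\alpha\sigma/10$. The sum and peak budgets are $10$ for the
MBS and $1$ for the SBS, except that $p_{1,2}^{\mathrm{peak}}=0$. Let
$e^{\gamma_1}=1+5\alpha^3$ and $e^{\gamma_2}=1+\alpha/10$. In the
coordinates $(x,y,w)=(p_1(1),p_0(1),p_0(2))$,
\[
\cS=\{0\le x\le1,\ y\ge5(x+\alpha),\ w\ge1,\ y+w\le10\},
\]
and the sum rate is
\[
U=\log\Big[\Big(1+\frac{\alpha^2y}{1+x/\alpha}\Big)
\Big(1+\frac{\alpha w}{10}\Big)(1+\alpha x)\Big].
\]

\emph{Parameters.} The off-diagonal entries of $\bPsi$ are $-\alpha$ and
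$0$, and those of $\bPsi-\bUps$ both equal $-\alpha$. Further,
$0\le[\bPsi]_{00}\le\alpha^4$, $[\bPsi]_{11}=[\bUps]_{00}=0$, and
(\ref{eq:ups}) gives
$[\bUps]_{11}=10\sigma(2+2/\alpha+10\alpha^2)^2<\alpha/10$. Thus,
$|\lambda|\le1.1\alpha$ and $\tau_{\bPsi}\le\alpha$. Hence,
$\tau=2\alpha$ and a small constant $\kappa_v=\kappa>0$ satisfy all
hypotheses of \cite[Th.~5]{Wang}.

\emph{Stationary points.} On $\cS$, the partial derivatives satisfy
$0<U_y\le\alpha^2<U_w\le\alpha/10$. A stationary point therefore has
$y+w=10$ and $y=5(x+\alpha)$. At such a point,
$U_x\ge\alpha/(1+\alpha)-5\alpha^2>5U_w$, so $(1,5,-5)$ is a feasible
ascent direction unless $x=1$. The only stationary point is thus
$\p^\star=(1,5.05,4.95)$.

\emph{Iterates.} Let $\p^0=(0,5,5)$ and suppose that
$\|\q^v-\p^\star\|\le0.1$. We show by induction that every inner iterate
has $x=0$ and $y\ge4$. Note that $\bb_0\equiv\mathbf{0}$. Let $(y',w')$
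maximize $R_0-\frac\tau2\|\p_0-\q_0^v\|^2$ at $x=0$ over
$\{y,w\ge0,\ y+w\le10\}$. This point is the projection of
$\q_0^v+\tau^{-1}\nabla_{\p_0}R_0(0,y',w')$ onto that set, and
$\tau^{-1}\|\nabla_{\p_0}R_0\|<0.1$. Hence, it lies within $0.2$ of
$(5.05,4.95)$, so $(0,y',w')\in\cS$ and $y'\ge4$. If $\p^u=(0,y,w)$ with
$y\ge4$, the $x$-component of the map in (\ref{eq:vi}) at $(0,y',w')$ is
\[
-\alpha+\frac{\alpha y}{1+\alpha^2y}-2\alpha q_x^v
\ge(-1+3.9-2.2)\alpha>0.
\]
So $(0,y',w')$ solves (\ref{eq:vi}) and equals $\p^{u+1}$, completing
the induction.

Consequently, $q_x^{v+1}=(1-\kappa)q_x^v$ whenever
$\|\q^v-\p^\star\|\le0.1$. If $\q^v$ converged to $\p^\star$, then
$q_x^v$ would tend to both $1$ and $0$, which is impossible.

\end{document}
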